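\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{fac}[teo]{Fact}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notation}
\newenvironment{pf}{\par\noindent{\it Proof}:\par\nopagebreak}{\hfill$\Box$\par\medskip}

\newcommand{\si}{\sigma}
\newcommand{\U}{{\mathcal U}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\qftp}{qftp}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\td}{tr.dg}
\DeclareMathOperator{\Fix}{Fix}

\title{A Short Proof of Zilber's Dichotomy for Differentially Closed Fields with a Generic Automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Notation}

{\it DCFA}, the model companion of the theory of fields of characteristic $0$ with a derivation $D$ and an automorphism $\si$ that commute.\\
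$(\U,\si,D)$, a large saturated model of {\it DCFA}. Parameter sets are small subsets of $\U$.\\
$F=\Fix\si\cap{\mathcal C}$, the field $\{x\in\U:\si(x)=x,\ Dx=0\}$.\\
$\Theta_r u$, the tuple $(\si^iD^ju: i\in{\mathbb Z},\ j\in{\mathbb N},\ |i|+j\leq r)$, for a finite tuple $u$.\\
$u\in L$, for a tuple $u$, means that every coordinate of $u$ is in $L$.\\
A \emph{closed field} is a small set $L\subset\U$ with $L=\acl(L)$.

\section*{Foreword}

Many applications of the model theory of fields with operators rest on one principle: a type of rank $1$ is 1-based unless it comes from a field. It was established by Hrushovski and Sokolovi\'c \cite{HS} for differentially closed fields, and by Chatzidakis and Hrushovski \cite{CH} for difference fields of characteristic $0$. Pillay and Ziegler \cite{PZ} later obtained both results by means of jet spaces. The version for {\it DCFA} is the central result of the thesis of Bustamante Medina.

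\medskip\noindent
{\bf Theorem} (\cite[Chapter 3]{thesis}, \cite{B20}). {\it In a model of DCFA, every type of SU-rank $1$ is 1-based or non-orthogonal to $\Fix\si\cap{\mathcal C}$.}
\medskip

The new difficulty in {\it DCFA} is that a realization of a type of SU-rank $1$ may generate an extension of infinite transcendence degree \cite[\S2.6]{thesis}. For this reason the proof in \cite{thesis,B20} has three stages. Jet spaces settle the finite-dimensional case. Arc spaces, dimension polynomials and the calculus of regular types then relate a non locally modular regular type to a subgroup of the additive group, following Moosa, Pillay and Scanlon \cite{MPS}. Finally, a decomposition theorem for supersimple groups leads back to finite dimension. The most recent proof of this kind that we know, given by Le\'on S\'anchez \cite{LS24} for several commuting derivations, has the same three stages and quotes \cite{MPS} for the second.

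We give a direct proof, which treats finite and infinite dimension at once. It uses one derivation and a count of transcendence degrees. Jets, arcs, regular types, canonical bases and the theory of definable groups play no part in it. In particular the intermediate theorem on regular types of arbitrary rank is neither used nor reproved.

\medskip\noindent{\bf Section 1} recalls the description of algebraic closure and independence, and proves two small lemmas on types of SU-rank $1$.

\medskip\noindent{\bf Section 2} contains two lemmas of algebra, both classical in substance. The first realizes K\"ahler differentials inside $\U$. The action of a derivation on differentials goes back at least to Johnson \cite{J}; see \cite{P26,Kow} for recent uses in model theory. The second is the usual argument for linear disjointness from constants \cite[Chapter II]{Kol}.

\medskip\noindent{\bf Section 3} proves the theorem. If $p$ is not 1-based, differentiation produces a tangent vector $v$ which is interalgebraic with a realization of $p$. Take two independent copies $v_1,v_2$ of $v$ and a generic $\lambda\in F$. Then $v_1+\lambda v_2$ is again a tangent vector, so it is too small to determine both $v_1$ and $v_2$. Hence $v_1+\lambda v_2=v_1'+\lambda v_2'$ for another pair of copies, and solving for $\lambda$ gives the non-orthogonality.

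The idea of passing to the tangent space comes from \cite{PZ,MPS}, and its $F$-linear structure is also exploited in \cite{thesis}. Solving for $\lambda$ is a pigeonhole device familiar from sum-product estimates (see \cite{BKT}), and the count resembles the standard proof that a domain of subexponential growth is an Ore domain. What we believe to be new is that first derivatives suffice, and that this count replaces both the analysis of regular types and the finite-dimensional case.

\medskip\noindent{\bf Section 4} is not needed for the dichotomy. It shows that the lemmas of Section 2 also give the theorem on canonical bases for which jet spaces are used in \cite[\S3.3]{thesis}.

\section{Preliminaries}

The existence of {\it DCFA} is due to Hrushovski; a proof is in \cite{B07}. All we need about this theory is the following instance of the general results of Chatzidakis and Pillay on stable theories with a generic automorphism.

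\begin{fac}[{\cite[\S3]{CP}}]\label{basic}\hspace{1cm}
\begin{enumerate}
\item $\acl(A)$ is the field-theoretic algebraic closure of the field generated by the $\si^iD^ja$, for $a\in A$, $i\in{\mathbb Z}$ and $j\in{\mathbb N}$.
\item The theory of $\U$ is supersimple. Two closed fields are independent over a common closed subfield $E$ if and only if they are algebraically independent over $E$, or equivalently linearly disjoint over $E$.
\item Two models of DCFA with a common algebraically closed difference-differential subfield $E$ are elementarily equivalent over $E$. Hence every small difference-differential field extending a closed field $E$ embeds in $\U$ over $E$.
\end{enumerate}
\end{fac}

\begin{defi}\label{defs}
Let $p$ be a complete type in finitely many variables over a set $K_0$.
\begin{enumerate}
\item $p$ has SU-rank $1$ if it is not algebraic and all its forking extensions are algebraic.
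\item $p$ is 1-based if, for every $K\supset K_0$ and all finite tuples $a,b$ of realizations of $p$, the fields $\acl(Ka)$ and $\acl(Kb)$ are independent over their intersection.
\item $p$ is non-orthogonal to $F$ if there are $L\supset K_0$, a realization $c$ of $p$ and $\lambda\in F$ such that $c$ and $\lambda$ are each independent from $L$ over $K_0$, and are dependent over $L$.
\end{enumerate}
\end{defi}

In \cite{thesis} condition 2 is only required for $K=K_0$. Allowing every $K$ can only strengthen the theorem.

\begin{nota}
We fix a type $p$ of SU-rank $1$, in $\ell$ variables, over an arbitrary set $K_0$. For a realization $c$ of $p$ we put
$$f(r)=\td(\Theta_rc/\acl(K_0)).$$
\end{nota}

This does not depend on $c$, and $1\leq f(r)\leq\ell(r+1)^2$. If $L\supset K_0$ is closed, then $\td(\Theta_rc/L)\leq f(r)$. Equality holds when $c\notin L$, because $c$ is then independent from $L$ over $K_0$.

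\begin{lem}\label{exchange}
Let $L\supset K_0$ be closed, and let $u\notin L$ be a finite tuple in $\acl(Lb_1\ldots b_n)$, where the $b_i$ realize $p$. Then there are a closed field $L_1\supset L$ and a realization $c$ of $p$ such that $\acl(L_1u)=\acl(L_1c)\neq L_1$.
\end{lem}

\begin{pf}
Take $j$ least with $u\in\acl(Lb_1\ldots b_j)$, and put $L_1=\acl(Lb_1\ldots b_{j-1})$ and $c=b_j$. Then $u\in\acl(L_1c)$ and $u\notin L_1$, so $u$ and $c$ are dependent over $L_1$. Thus $\tp(c/L_1u)$ is a forking extension of $p$, and $c\in\acl(L_1u)$.
\end{pf}

\begin{lem}\label{growth}
Let $L\supset K_0$ be closed, and let $c_1\notin L$ and $c_2\notin\acl(Lc_1)$ realize $p$. If $w$ is a finite tuple with $\td(\Theta_rw/L)\leq f(r)$ for all $r$, then $(c_1,c_2)\notin\acl(Lw)$.
\end{lem}

\begin{pf}
Otherwise $c_1$ and $c_2$ are algebraic over the field $L(\Theta_kw)$ for some $k$. Applying $\si^{\pm1}$ and $D$ repeatedly to minimal polynomials, we see that $\Theta_rc_1$ and $\Theta_rc_2$ are algebraic over $L(\Theta_{r+k}w)$. So for all $r$,
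$$2f(r)=\td(\Theta_rc_1,\Theta_rc_2/L)\leq f(r+k).$$
This gives $2^n\leq f(nk)\leq\ell(nk+1)^2$ for all $n$, which is absurd.
\end{pf}

\section{Derivations in Difference-Differential Fields}

In this section we construct a derivation commuting with $\si$ and $D$, and show how a derivation detects linear disjointness.

We use two textbook properties of derivations in characteristic $0$ (see \cite[Chapter 16]{E}). First, if $\partial$ vanishes on a field $K$ and $z$ is algebraic over $K(s)$, then $\partial z$ is in the $K(s,z)$-span of $\partial s$. Second, the universal derivation $N\to\Omega_{N/B}$ of a field extension $N/B$ sends every transcendence basis to an $N$-basis.

\begin{lem}\label{generic}
Let $B\subset N$ be closed fields, and let $t=(t_i)$ be a transcendence basis, possibly infinite, of $N$ over $B$. There is a derivation $\partial:N\to\U$ with kernel $B$ which commutes with $\si$ and $D$, and such that the $\partial t_i$ are algebraically independent over $N$.
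\end{lem}

\begin{pf}
Take indeterminates $\xi=(\xi_i)$ and identify $\Omega_{N/B}$ with $\bigoplus_iN\xi_i\subset N(\xi)$, so that the universal derivation $\partial$ sends $t_i$ to $\xi_i$. Each element of $N\setminus B$ belongs to a transcendence basis over $B$, so the kernel of $\partial$ is $B$. Extend $\si$ and $D$ from $N$ to $N(\xi)$ by
$$\si(\xi_i)=\partial(\si t_i),\qquad D\xi_i=\partial(Dt_i).$$
Since $\si t$ is a transcendence basis of $N$ over $B$, the $\partial(\si t_i)$ form a basis of $\bigoplus_iN\xi_i$. Hence $\si$ is an automorphism of $N(\xi)$.

The maps $\si^{-1}\partial\si-\partial$ and $D\partial-\partial D$ are derivations $N\to N(\xi)$ which vanish on $B$ and on $t$, so they are zero. It follows that the derivation $\si^{-1}D\si-D$ of $N(\xi)$, which vanishes on $N$, also vanishes on each $\xi_i=\partial t_i$. Thus $N(\xi)$ is a difference-differential field. By \ref{basic}.3 it embeds in $\U$ over $N$.
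\end{pf}

\begin{lem}\label{disjoint}
Let $E\subset N$ be subfields of $\U$, and let $\partial:N\to\U$ be a derivation with kernel $B$. Suppose that $\partial E$ lies in the $E$-span of a family $(\omega_j)$ which is linearly independent over $N$. Then $E$ and $B$ are linearly disjoint over $E\cap B$.
\end{lem}

\begin{pf}
If not, take a shortest non-trivial relation $\sum_{i=1}^ne_ib_i=0$ in which the $e_i$ are in $E$ and the $b_i\in B$ are linearly independent over $E\cap B$. We may assume $e_1=1$. For $i\geq2$ write $\partial e_i=\sum_je_{ij}\omega_j$ with $e_{ij}\in E$. Applying $\partial$ to the relation and taking the coefficient of $\omega_j$, we get $\sum_{i=2}^ne_{ij}b_i=0$. By minimality all the $e_{ij}$ vanish. So every $e_i$ is in $E\cap B$, a contradiction.
\end{pf}

\section{The Dichotomy Theorem}

We first show that if $p$ is not 1-based, then a realization of $p$ is interalgebraic with a solution of a linear system which is no larger than $p$.

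\begin{prop}\label{tangent}
Suppose that $p$ is not 1-based. Then there are a closed field $L\supset K_0$, a realization $c$ of $p$ and a finite tuple $v$ such that:
\begin{enumerate}
\item $\acl(Lv)=\acl(Lc)\neq L$.
\item For all $r$, the coordinates of $\Theta_rv$ span an $L$-vector space of dimension at most $f(r)$.
\end{enumerate}
\end{prop}

\begin{pf}
Take a closed $K\supset K_0$ and finite tuples $a,b$ of realizations of $p$ such that $A=\acl(Ka)$ and $B=\acl(Kb)$ are not linearly disjoint over $A\cap B$. Let $N=\acl(AB)$.

Among the realizations listed in $a$, choose $x_1,\ldots,x_m$ with $x_i\notin\acl(Bx_1\ldots x_{i-1})$ and $N=\acl(Bx_1\ldots x_m)$. As $p$ has SU-rank $1$, the field $X=\acl(Kx_1\ldots x_m)\subset A$ is independent from $B$ over $K$. So a transcendence basis $t$ of $X$ over $K$ is also one of $N$ over $B$. Let $\partial$ be given by \ref{generic}, and put
$$L_0=A(\partial t)^{alg}=A(\partial X)^{alg}.$$
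The two fields agree because $\partial X$ lies in the $X$-span of $\partial t$. The second description shows that $L_0$ is closed, since $A$ and $\partial X$ are stable under $\si^{\pm1}$ and $D$. The first shows that $L_0$ and $N$ are algebraically independent, hence linearly disjoint, over $A$.

If $\partial A\subset L_0$, we can apply \ref{disjoint} with $E=A$ and with $(\omega_j)$ an $A$-basis of $L_0$. This contradicts the choice of $A$ and $B$. So $\{z\in A:\partial z\in L_0\}$ is not all of $A$. This set is a closed field containing $K$, so it does not contain $a$. Hence some realization $y$ of $p$ listed in $a$ satisfies
$$v:=\partial y\notin L_0.$$
On the other hand $v\in N(\partial t)\subset\acl(L_0b)$. By \ref{exchange} there are $L\supset L_0$ and $c$ satisfying 1.

Finally, let $s$ be a transcendence basis of $K(\Theta_ry)$ over $K$. It has at most $f(r)$ elements, and $\Theta_rv=\partial(\Theta_ry)$ lies in the $A$-span of $\partial s$. As $A\subset L$, this proves 2.
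\end{pf}

\begin{teo}\label{main}
Let $p$ be a type of SU-rank $1$ which is not 1-based. Then $p$ is non-orthogonal to $F=\Fix\si\cap{\mathcal C}$.
\end{teo}

\begin{pf}
Take $L,c,v$ as in \ref{tangent}, and let $(c_1,v_1)$ and $(c_2,v_2)$ be realizations of $\tp(c,v/L)$ which are independent over $L$. Since $F$ is infinite, saturation gives $\lambda\in F$ outside $\acl(Lc_1c_2)$. The closed field $L'=L(\lambda)^{alg}$ is independent from $c_1c_2$ over $L$, so $c_1\notin L'$ and $c_2\notin\acl(L'c_1)$. Put
$$w=v_1+\lambda v_2.$$
As $\lambda\in F$, we have $\Theta_rw=\Theta_rv_1+\lambda\Theta_rv_2$. So $\Theta_rw$ satisfies every homogeneous linear equation over $L$ that $\Theta_rv$ satisfies. By \ref{tangent}.2 we obtain $\td(\Theta_rw/L')\leq f(r)$ for all $r$.

By \ref{growth}, $(c_1,c_2)\notin\acl(L'w)$, and therefore $(v_1,v_2)\notin\acl(L'w)$. Let $(v_1',v_2')\neq(v_1,v_2)$ realize $\tp(v_1,v_2/L'w)$. Then $v_1'+\lambda v_2'=w$, that is,
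$$v_1-v_1'=\lambda\,(v_2'-v_2).$$
Here $v_2'\neq v_2$, since otherwise the two pairs would be equal. Dividing in a coordinate where they differ, we get $\lambda\in{\mathbb Q}(v_1,v_2,v_1',v_2')$.

Each of these four tuples realizes $\tp(v/L)$, so each is algebraic over $L$ and a realization of $p$. As $\lambda\notin L$, Lemma \ref{exchange} gives a closed $L_1\supset L$ and a realization $c'$ of $p$ with
$$\acl(L_1c')=\acl(L_1\lambda)\neq L_1.$$
Thus $c'$ and $\lambda$ are dependent over $L_1$, and neither is in $L_1$. Each is then independent from $L_1$ over $K_0$: the first because $p$ has SU-rank $1$, the second because $\acl(K_0\lambda)$ has transcendence degree $1$ over $\acl(K_0)$.
\end{pf}

\begin{rem}\rm
In \cite[\S3.4]{thesis} the theorem is also phrased with local modularity. In the notation of \ref{defs}.2, this asks that $a$ and $b$ be independent over $C=cl_p(Ka)\cap cl_p(Kb)$, where $cl_p$ denotes $p$-closure. That form follows from \ref{main}, because a 1-based $p$ is locally modular. Indeed, let $A=\acl(Ka)$ and $B=\acl(Kb)$. The type of $C$ over $A$ is hereditarily orthogonal to $p$, so $b$ is independent from $C$ over $A$. By 1-basedness and transitivity, $b$ is independent from $AC$ over $A\cap B$, and $A\cap B\subset C$.
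\end{rem}

\begin{rem}\rm
Besides \ref{basic}, we only used that the operators commute and that the length of $\Theta_ru$ grows polynomially in $r$. The same proof therefore applies in characteristic $0$ to finitely many commuting derivations, with or without a generic automorphism (for these theories see \cite{LS16,LS24}).
\end{rem}

\section{Canonical Bases of Finite-Dimensional Types}

In this section we recover the analogue for {\it DCFA} of the theorem of Pillay and Ziegler. As in \cite{PZ,thesis} we use a fundamental matrix of solutions, but we need only first derivatives.

For a closed field $B$, the canonical base $\Cb(\qftp(a/B))$ is the field of definition of the ideal of polynomial relations over $B$ among the $\si^iD^ja$. In other words, it is the smallest subfield $k$ of $B$ such that $k(\si^iD^ja: i\in{\mathbb Z},j\in{\mathbb N})$ and $B$ are linearly disjoint over $k$.

\begin{teo}\label{cbp}
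Let $K\subset B$ be closed fields, and let $a$ be a tuple such that $A=\acl(Ka)$ has finite transcendence degree over $K$. Then the type of $\Cb(\qftp(a/B))$ over $A$ is internal to $F$.
\end{teo}

\begin{pf}
Take a small $M\prec\U$ which contains $A$ and is independent from $B$ over $A$. It suffices to show that the canonical base lies in the compositum $MF$.

Let $M_0$ be the set of $e\in M$ with $\td(\acl(Ke)/K)<\infty$. It is a closed field containing $A$. Put $N=\acl(M_0B)$, and let $E\subset N$ be the compositum of $M_0$ and $F\cap N$. Let $\partial$ be given by \ref{generic} for $B\subset N$, and let $V$ be the $N$-span of $\partial N$. Choose a maximal $N$-linearly independent family $(\omega_j)$ in $F\cap V$, and let $W$ be its $E$-span. Any element of $F\cap V$ has the form $\sum_j\alpha_j\omega_j$ with $\alpha_j\in N$, and applying $\si$ and $D$ shows that the $\alpha_j$ are in $F$. Hence $F\cap V\subset W$.

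We claim that $\partial E\subset W$. It is enough to check this on generators of the field $E$. If $e\in F\cap N$, then $\partial e\in F\cap V\subset W$.

Now let $e\in M_0$, and let $s=(s_1,\ldots,s_n)$ be a transcendence basis of $G=\acl(Ke)$ over $K$. Let $S$ and $T$ be the Jacobian matrices of $\si s$ and $Ds$ with respect to $s$; their entries are in $G$. If $\delta:G\to\U$ is a derivation which vanishes on $K$ and commutes with $\si$ and $D$, then the column $z=\delta s$ solves
$$\si(z)=Sz,\qquad Dz=Tz.\eqno{(*)}$$
By \ref{generic} applied to $K\subset G$, some solution of $(*)$ has coordinates algebraically independent over $G$. Taking $n$ independent conjugates of it over $G$, we get an invertible matrix $Z$ whose columns solve $(*)$. In particular $S$ is invertible. As $M\prec\U$, we may choose such a $Z$ with entries in $M$. The field $G(Z)$ is stable under $\si^{\pm1}$ and $D$, so these entries are in $M_0$. Since $\partial s$ also solves $(*)$, the coordinates of $Z^{-1}\partial s$ are in $F\cap V$. Hence the coordinates of $\partial s$ are in $W$. As $\partial e$ is in their $G$-span, the claim follows.

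By \ref{disjoint}, $E$ and $B$ are linearly disjoint over $E\cap B$. Since $A\subset E$, the canonical base is contained in $E\cap B\subset MF$.
\end{pf}

\end{document}
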